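\documentclass[pre,aps,onecolumn,notitlepage,longbibliography]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\N{\mathcal{N}}
\def\W{\mathcal{W}}
\def\gen{\mathcal{L}}
\def\Ns{N_{\rm s}}
\def\nm{n_{\rm mob}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Learning nonequilibrium dynamics at low density and predicting emergent behavior with a minimum of data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rules of a nonequilibrium lattice gas can be learned from one dilute trajectory accurately enough to predict its behavior at every other density, and we determine how much data this takes. Casert, Tamblyn and Whitelam demonstrated such extrapolation numerically for a model of active matter. We prove it for lattice gases in $d\ge2$ dimensions, whether active, driven or passive, whose log-rates are bounded, of finite range, and made of at most $k$-body terms. A trajectory of duration $T$ on $L^d$ sites at density $\phi$ determines every rate with squared error of order $1/(L^dT\phi^k)$, provided that it is not jammed and lasts long enough for neighboring particles to meet. No method can do better. The learned dynamics reproduces the statistics of entire trajectories, at any density, up to a space-time volume of order $L^dT\phi^k$. These results follow from a general property of nonequilibrium lattice gases: whatever the initial condition, and without assuming detailed balance or mixing, an unjammed trajectory visits every local arrangement of $k$ particles at least as often as an ideal gas does, up to a constant factor.
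\end{abstract}

\maketitle

{\em Introduction---} Predicting the collective behavior of a dense system from observations of a dilute one is difficult, because the local arrangements that matter at high density are rare at low density. Casert, Tamblyn and Whitelam~\cite{casert} trained a transformer on one dilute trajectory of a lattice model of active matter~\cite{lattice}, and found that the learned dynamics underwent motility-induced phase separation at higher densities. They confirmed this prediction by simulating the true model. Here we show that such predictions can be guaranteed in advance for a broad class of dynamics. We find the amount of data required, and prove that less will not do.

Previous work has used the likelihood of a trajectory to fit jump rates~\cite{mcgibbon}. Recent numerical studies have recovered many-body interaction laws from a few trajectories~\cite{gutleb}, and have transferred learned dynamics to larger lattices and new initial ensembles~\cite{tan}. Rigorous single-trajectory guarantees exist for Glauber dynamics~\cite{bresler,gaitonde}. There, spins are refreshed individually, so every local pattern appears at a rate bounded away from zero; this mechanism is absent when particles are conserved and scarce. Error bounds for learning interaction kernels~\cite{lu,wang} rest on a coercivity condition, which says that the data explore enough configurations. Transfer inequalities for low-degree polynomials~\cite{kalavasis} need information about the training distribution. For an active or driven gas that distribution is unknown, even in steady state. Our work supplies the missing lower bound on exploration, with the optimal dependence on density, directly from the dynamics.

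We focus on volume-excluding particles with internal states, evolving by continuous-time Monte Carlo dynamics with unknown rates of finite range. Some such restriction is unavoidable. Rates that may depend on the whole configuration, as in Ref.~\cite{casert}, may depend on the number of particles, and then a trajectory at one density says nothing about another. We state three results below and prove them in Sections~\ref{free}--\ref{lower}. Our work is analytical, and we report no simulations.

\medskip
{\em Lattice gases with $k$-body rates---} Consider $n$ particles on a periodic lattice of $L^d$ sites, with $d\ge2$, density $\phi=n/L^d$, and at most one particle per site. Each particle carries an internal state $\sigma$, such as an orientation, that is a vertex of a fixed finite connected graph. A {\em move} $m$ is a hop of one particle to a vacant nearest-neighbor site, or a change of its internal state along an edge of the graph.

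The {\em environment} $\xi=(\sigma,\xi^\circ)$ of a particle consists of its own state and the set $\xi^\circ$ of relative positions and states of the other particles in the cube of side $2R+1$ centered on it, where $R\ge1$. This cube has $h=(2R+1)^d$ sites, and we write $|\xi|=1+|\xi^\circ|$. For $2\le k\le h$, the class $\W_k$ contains the dynamics whose allowed moves have rates
\beq
\label{class}
\ln W_m(\xi)=\sum_{S\subseteq\xi^\circ,\ |S|\le k-1}J_m(\sigma,S),\qquad |J_m(\sigma,S)|\le B .
\eeq
No symmetry or detailed balance is imposed. For suitable $R$ and $B$, the class $\W_2$ contains the active-matter model of Refs.~\cite{casert,lattice}, its variants with pairwise attraction or alignment, and driven lattice gases with Arrhenius rates. Every rule of range $R$ with bounded log-rates belongs to $\W_h$, for large enough $B$.

We observe one trajectory $\omega$ of duration $T$, generated by unknown rates $W^\star$. We call $\omega$ {\em mobile} if the time-averaged fraction of particles with a vacant nearest-neighbor site is at least $a$, where $a>0$ is any fixed number. In the notation of Ref.~\cite{casert} this reads $\langle f_4\rangle\le1-a$. The condition can be checked from $\omega$, and it allows clustering and phase separation. It excludes trajectories in which nearly all particles are buried in close-packed regions, where they cannot hop and so reveal nothing about hop rates.

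Our results involve the quantities
\beq
\N=L^dT\phi^k,\qquad
\lambda=\begin{cases}\ln(\e/\phi)&\text{if }d=k=2,\\ 1&\text{otherwise.}\end{cases}
\eeq
The symbols $c$ and $C$ denote positive constants that may change from line to line. They can depend on $d$, $R$, $k$, $a$, the bounds on the rates and the internal graph, but never on $L$, $T$, $\phi$, the initial condition or the particular dynamics.

\medskip
{\em Counting encounters in a dilute trajectory---} Let $\tau_\xi$ be the total time, summed over particles, spent in environment $\xi$. For an ideal gas and $|\xi|=k$, this time is of order $\N$. Away from equilibrium there is no Boltzmann weight with which to make such an estimate, and collisions might conceivably steer particles away from particular arrangements. Our central result rules this out.

\smallskip
{\bf Result 1.} {\em Suppose that the rates of allowed moves depend only on the environment and lie in $[\kappa,1/\kappa]$, and let $k\ge2$. If
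\beq
\label{cond}
n\ge C\quad\text{and}\quad T\ge C\lambda\phi^{-2/d},
\eeq
then, for every initial condition,}
\beq
\label{cover}
{\rm Prob}\Big(\omega\text{ is mobile and }\min_{|\xi|\le k}\tau_\xi<c\N\Big)\le C\e^{-c\N/\lambda}.
\eeq

The time $\phi^{-2/d}$ is that needed to diffuse across one interparticle spacing. It does not grow with $L$, so the system need not be anywhere near its steady state. Taking $T\to\infty$ also gives a static statement: in any steady state whose mobile fraction exceeds $a$, each $k$-particle environment occurs with probability at least $c\phi^k$ per site.

The proof uses a Lyapunov function. We assign to each particle a potential that depends on the size of the tightest group of $k$ particles containing it. The potential resembles the Green's function in the $d(k-1)$ relative coordinates of the group, and it increases on average under free motion. The idea of pairing a Green's function with the nearest neighbor comes from Dyson's bound for the dilute Bose gas~\cite{dyson}. The new difficulty is that collisions among fewer than $k$ particles can lower the potential, and are far more frequent than the encounters we wish to count. We cancel these losses with a second potential, built from the time that a small isolated group spends in contact. Apart from small errors, the total can then fall only where the environment $\xi$ is present.

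\medskip
{\em Learning rates at one density---} Let $K_{m\xi}$ be the number of times that move $m$ is made from environment $\xi$. For rates $W$ of range $R$, the log-likelihood used for training in Ref.~\cite{casert} is
\beq
\label{like}
U_\omega(W)=\sum_{m,\xi}\big[K_{m\xi}\ln W_m(\xi)-\tau_\xi W_m(\xi)\big].
\eeq
It is concave in the coefficients $J$. We measure the error of a learned dynamics by
\beq
\varepsilon(W)=\max_{m,\xi}\big|\ln W_m(\xi)-\ln W^\star_m(\xi)\big| .
\eeq
The maximum runs over allowed moves in {\em all} environments, including crowded ones that never occur in $\omega$.

We also consider a {\em counting estimator}. It sets $W_m(\xi)=K_{m\xi}/\tau_\xi$ for $|\xi|\le k$, solves (\ref{class}) by inclusion and exclusion,
\beq
\label{mobius}
J_m(\sigma,S)=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}\ln W_m(\sigma,S'),
\eeq
and uses (\ref{class}) for all other environments. If a required count is zero, its output is arbitrary.

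\smallskip
{\bf Result 2.} {\em Let $W^\star\in\W_k$, assume (\ref{cond}), and let $1\le u\le c\N/\lambda$. Outside an event of probability $C\e^{-u}$, the following hold whenever $\omega$ is mobile. The counting estimator satisfies
\beq
\label{count}
\varepsilon^2\le Cu/\N .
\eeq
For every $\Delta\ge0$, every $W\in\W_k$ with $U_\omega(W)\ge U_\omega(W^\star)-\Delta$ satisfies}
\beq
\label{mle}
\varepsilon(W)^2\le C\,\frac{\Delta+u+\ln\ln(nT)}{\N}.
\eeq

Equation~(\ref{mle}) does not depend on how $W$ is represented or optimized. It applies to any neural network whose output lies in $\W_k$, and turns convergence of the training log-likelihood into a guarantee about configurations never seen. Nor must $k$ or $R$ be supplied in advance. Given any nested sequence of classes, we can stop at the first one at which the log-likelihood saturates, and obtain (\ref{mle}) for the smallest class of the sequence that contains $W^\star$ (Section~\ref{learn}).

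\medskip
{\em Predicting behavior at other densities---} Now propagate the true and learned dynamics from a common initial condition, with $n'$ particles, for time $T'$, on a lattice of any size and at any density. Their trajectory distributions $P'_\star$ and $P'_W$ satisfy
\beq
\label{pred}
\sup_{E}\big|P'_W(E)-P'_\star(E)\big|\le C\varepsilon(W)\sqrt{n'T'},
\eeq
where $E$ is any set of trajectories. With the counting estimator, the probability of every event is therefore predicted to within $C\sqrt{un'T'/\N}$. This covers cluster sizes, nucleation times, currents, and the distribution of any order parameter. If the true dynamics phase separates with high probability in a simulation with $n'T'\ll\N$, then so does the learned one, and conversely.

\medskip
{\em Finding the limits of prediction---} The scale $\N$ cannot be improved by any choice of architecture or training method.

\smallskip
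{\bf Result 3.} {\em Let $2\le k<h$, $\phi\le1/2$ and $a\le1/2$, and start all trajectories from uniformly random configurations.

(i) For every estimator there is a $W^\star\in\W_k$ for which, with probability at least $1/3$, the trajectory is mobile and $\varepsilon^2\ge c\min(1,1/\N)$.

(ii) Consider a target system of density at most $1/2$ that satisfies (\ref{cond}), with corresponding quantities $\N'$ and $\lambda'$. If $\N'\ge C\max(\lambda',\N)$, then for every method of predicting its trajectory distribution there is a $W^\star\in\W_k$ for which, with probability at least $1/3$, the prediction for some event is wrong by at least $1/4$.

(iii) If $R\ge k-1$ and $B$ is large enough, then $\W_k$ contains one dynamics with no phase transition and another with two-phase coexistence at density $1/2$, such that when $\N\le c$ every test between them errs with probability at least $7/16$ for one of the two.}

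\smallskip
Part (i) matches (\ref{count}). At fixed target density $\N'$ is proportional to $n'T'$, so part (ii) matches the prediction horizon given by (\ref{pred}). Part (iii) shows that a space-time volume of order $\phi^{-k}$ is needed even to decide whether a phase transition exists. For $d=k=2$ the error rate is sharp, but our upper bound applies only once $\N$ exceeds a multiple of $\ln(\e/\phi)$.

\medskip
{\em Conclusions---} We have shown that one number, $L^dT\phi^k$, controls how well a nonequilibrium lattice gas with $k$-body rates can be learned from a dilute trajectory, and how far the learned dynamics can be trusted at other densities. For pairwise rules, halving the training density costs a factor of four in space-time volume, in order of magnitude and in the worst case. The numerical extrapolation of Ref.~\cite{casert} thus has a rigorous counterpart that holds for a whole class of models and for all observables.

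Our constants are not optimized, so the bounds do not certify the particular training run of Ref.~\cite{casert}. The predictions concern finite systems and times, and we do not prove that motility-induced phase separation survives in the thermodynamic limit. One-dimensional systems and interactions of infinite range remain open.

\clearpage
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}
\setcounter{section}{0}

\section{Motion of isolated particles and small groups}
\label{free}

In this section and the next we make only the assumptions of Result 1. We label the particles. Two particles are {\em in contact} if each lies in the other's environment, and $\chi_j$ is the indicator that particle $j$ is in contact with some other particle. Let $\gen$ be the generator of the dynamics. Let $\gen_0$ be that of independent particles, without exclusion, each having the rates of an isolated particle. The moves of particle $j$ have the same rates under $\gen$ and $\gen_0$ when $\chi_j=0$.

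\medskip
{\em Removing the internal state---} We use the standard correctors of homogenization theory. Let $\mathcal{Q}$ be the generator of the internal state of an isolated particle, and let an overbar denote its stationary average. Let $v(\sigma)$ be the mean velocity in state $\sigma$. Solve $\mathcal{Q}b=\bar v-v$, and replace the position $x$ by $y=x+b(\sigma)$. Under $\gen_0$ the variable $y$ has constant drift $\bar v$.

Let $\Sigma(\sigma)=\frac12\sum_mW_m\,\Delta y\,\Delta y^{\rm T}$, where $\Delta y$ is the jump of $y$ in move $m$. All hops of an isolated particle have rate at least $\kappa$, so $\bar\Sigma$ is positive definite. We change spatial coordinates linearly so that $\bar\Sigma=I$, and solve $\mathcal{Q}\Pi=I-\Sigma$. The functions $b$ and $\Pi$ can be taken bounded, and the change of coordinates distorts lengths by a bounded factor, uniformly over the rates.

Let $f$ be a smooth function of a bounded number of the $y_\alpha$, invariant under their common translation, and define
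\beq
\tilde f=f+\sum_\alpha{\rm tr}\big[\Pi(\sigma_\alpha)\,\partial_\alpha^2f\big].
\eeq
The drift drops out of $\gen_0f$ by translation invariance. Taylor expansion then gives
\beq
\label{taylor}
\gen_0f=O(|\partial^2f|),\qquad \gen_0\tilde f=\nabla^2f+O(|\partial^3f|),
\eeq
where $\nabla^2$ is the Laplacian in all the $y_\alpha$, and derivatives in error terms are maximized over a bounded neighborhood. Replacing $\gen_0$ by $\gen$ adds an error of at most $C\sum_\alpha\chi_\alpha$ times the largest change of the function in one move.

\medskip
{\em Time spent in contact---} Consider a group $G$ of at most $k-1$ particles, evolving alone on the infinite lattice. Let $\chi_G$ indicate that some pair is in contact. Let $\mu(t)$ be the supremum, over initial conditions, of the mean of $\int_0^t\chi_G\,\d t'$. We claim that
\beq
\label{contact}
\mu(t)\le Ct^{1/8}\qquad(t\ge1).
\eeq

First, there are constants $z_0,t_0\ge1$ with the following property. If all pair distances are at least $z\ge z_0$, then with probability at least $4^{-1/8}$ no contact occurs during the next time $t_0z^2$, and all distances are then at least $2z$. To see this, note that the motion is free until the first contact. Under free motion each $y_i-y_j$ is a martingale with bounded jumps, whose covariance grows at the asymptotic rate $4I$, uniformly over the rates. By the martingale invariance principle~\cite{ethier} it converges to Brownian motion on length scale $z$ and time scale $z^2$. Choose $t_0$ so that this Brownian motion, from any starting point, is unlikely to be within distance 3 of the origin at time $t_0$. Brownian motion in $d\ge2$ does not hit points. Started at distance at least 1, it is therefore unlikely to come within $C/z$ of the origin by time $t_0$, once $z$ is large. A union bound over pairs gives the property.

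Second, from any configuration all distances exceed $z_0$ at time 1 with probability at least $c$. Indeed, order the particles by decreasing first lattice coordinate, and move them in turn along that axis by distances $kz_1,(k-1)z_1,\dots$, with $z_1$ a large constant. None of these hops is blocked. The probability that exactly these moves occur in unit time is bounded below.

Following this step by $1+\lceil\log_4t\rceil$ doublings, we see that with probability at least $ct^{-1/8}$ there is no contact during $[1,t]$. The Markov property at the first contact after time 1 gives $\mu(t)\le1+(1-ct^{-1/8})\mu(t)$, which is (\ref{contact}).

For $r\ge1$, let $H_r(G)$ be the mean of $\int_0^\infty\e^{-t/r^2}\chi_G\,\d t$ for the isolated group started from $G$. By (\ref{contact}) and the resolvent equation,
\beq
\label{resolvent}
0\le H_r\le C_Hr^{1/4},\qquad \gen H_r=r^{-2}H_r-\chi_G .
\eeq
The second relation remains true in the full system at any configuration in which no member of $G$ is in contact with a particle outside $G$.

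\section{A Lyapunov function for $k$-body encounters}
\label{lyap}

In this section we prove Result 1. Fix an environment $\xi$ with $|\xi|\le k$, and let $n_\xi$ be the number of particles that currently have this environment. Set
\beq
D=d(k-1),\qquad \ell=K_1\phi^{-1/d},\qquad
\Lambda=\begin{cases}\ln\ell&\text{if }D=2,\\1&\text{if }D>2,\end{cases}
\eeq
and suppose that $T\ge K_2\Lambda\ell^2$. We will choose constants in the order $A_1,r_0,w,\zeta,A_2,s_0,K_1,K_2$, with $s_0$ small and the others large. In this section $c$ and $C$ do not depend on these choices, while $C_*$ may depend on $A_1,r_0,w,\zeta,A_2$. Since $L/\ell=n^{1/d}/K_1$, taking $n$ large ensures that sets of diameter $C\ell$ do not wrap around the lattice.

\medskip
{\em A local length scale---} For a set $S$ of $k$ particles define
\beq
\rho(S)^2=\frac1k\sum_{\alpha<\beta}|y_\alpha-y_\beta|^2 ,
\eeq
using nearest images. For a set that does not wrap, $\rho(S)$ is the Euclidean norm of its $D$ relative coordinates. We also set $\rho(\emptyset)=\ell$. Let $\mathcal{S}_i$ consist of $\emptyset$ and all $k$-sets containing $i$, and define
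\beq
\rho_i=\min_{S\in\mathcal{S}_i}\rho(S)\le\ell .
\eeq
One move changes $\rho_i$ by at most $C$. If $i,j\in S$ then $\rho_j\le\rho(S)$ and $|y_i-y_j|\le2\rho(S)$. Moreover,
\beq
\label{ball}
\text{fewer than $k$ particles lie within distance $\rho_i/\sqrt{k}$ of $y_i$},
\eeq
counting $i$ itself. Otherwise $k$ of them would form a set with $\rho(S)^2\le\sum_{\alpha\in S}|y_\alpha-y_i|^2<\rho_i^2$.

By (\ref{ball}), a ball of radius $Cr$ contains a bounded number of particles with $r\le\rho_i<2r$. Summing over dyadic scales gives, for any point $y$, any $r\ge1$ and any fixed $p>0$,
\beq
\label{pack}
\sum_{i:\ \rho_i\ge r,\ |y_i-y|\le C\rho_i}\rho_i^{-p}\le Cr^{-p}.
\eeq
Likewise, at most $CL^d/\ell^d$ particles have $\rho_i>\ell/2$. We call particle $i$ {\em separated} if $\rho_i\ge r_0$.

\medskip
{\em Seeds---} Let $Q$ be a lattice cube of odd side $w$. Let $t_Q$ be the smallest number of moves confined to $Q$ that produce a particle with environment $\xi$ at its center. We call $Q$ a {\em seed} if $t_Q<\infty$, and let $\Ns$ be the number of seeds. Every seed contains a particle, so $\Ns\le w^dn$. Hops within $Q$ connect all arrangements with the same number of particles, and internal states can be changed freely. Hence every cube with at least $k$ particles and at least $h$ vacancies is a seed.

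We will use the following fact:
\beq
\label{slide}
\text{if $\rho_j\le2r_0$ and $\rho_i\ge r_0/2$, a seed is centered on any lattice path from $j$ to $i$.}
\eeq
For large $r_0$, and then large $w$, the cube centered on $j$ contains $k$ particles, and by (\ref{ball}) the cube centered on $i$ contains $h$ vacancies. Slide the cube from $j$ to $i$, and stop when it first contains at least $h$ vacancies. If it has not moved, it is a seed. If it has moved, it contains fewer than $h+w^{d-1}$ vacancies, hence at least $k$ particles, and is again a seed.

\medskip
{\em A potential that grows under free motion---} For $1\le\rho\le2\ell$ let
\beq
g(\rho)=\int_\rho^\ell t^{1-D}q(t)\,\d t,\qquad
q(t)=4+t^{-1/2}-(t/\ell)^{1/2}-\frac{\ln t}{\ln\ell}.
\eeq
For $\ell\ge4$ we have $1\le q\le5$, and the $j$th derivative of $g$ is $O(\rho^{2-D-j})$ for $j=1,2,3$. The radial Laplacian in $D$ dimensions is
\beq
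\nabla^2g=-\rho^{1-D}q'(\rho)\ge\tfrac12\gamma(\rho),\qquad
\gamma(\rho)\equiv\rho^{-D}\Big[\rho^{-1/2}+(\rho/\ell)^{1/2}+\frac1{\ln\ell}\Big].
\eeq
Note that $\gamma(\rho)\ge\ell^{-D}$ for $\rho\le\ell$.

Let $\tilde g(S)$ be the corrected version of $g(\rho(S))$ from Section~\ref{free}, with $\tilde g(\emptyset)=0$. For a separated particle define
\beq
X_i=\max\big\{\tilde g(S):\ S\in\mathcal{S}_i,\ \rho(S)\le2\ell\big\},
\eeq
and let $S_i$ be a maximizer. The correction is $O(\rho_i^{-D})$, while $g(\rho_i)-g(3\rho_i/2)\ge c\rho_i^{2-D}$. For large $r_0$ it follows that $\rho(S_i)\le3\rho_i/2$. In particular $S_i$ is still admissible after one move, and $S_i\neq\emptyset$ if $\rho_i\le\ell/2$. Also $0\le X_i\le C\Lambda\rho_i^{2-D}$.

In any move, a maximum changes by at least as much as the expression that maximized it before the move. Let $\delta_i^X$ be the change of $\tilde g(S_i)$ with $S_i$ held fixed. We write $\sum W\delta$ for the sum of rate times $\delta$ over all allowed moves of the system. Equation~(\ref{taylor}) gives $|\delta_i^X|\le C\rho_i^{1-D}$ and
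\beq
\label{X}
\sum W\delta_i^X\ge c\gamma(\rho_i)\,{\bf 1}_{\rho_i\le\ell/2}-C\rho_i^{-D-1}-C\rho_i^{1-D}\sum_{j\in S_i}\chi_j .
\eeq

\medskip
{\em A potential that pays for contacts---} The last term in (\ref{X}) is the loss due to collisions. If $k=2$, a separated particle is never in contact, and we set $Y_i=0$. If $k\ge3$, so that $D\ge4$, we define for each separated particle
\beq
\label{Ydef}
Y_i=\max_{r,S,G}\ r^{5/4-D}\Bigg[4^k\Big(1-\frac{\rho(S)^2}{r^2}\Big)+4^{|G|}-\sum_{j\in G}\frac{|y_j-y_i|^2}{\eta^2r^2}-\frac{H_r(G)}{C_Hr^{1/4}}\Bigg].
\eeq
Here $r\in[1,2\ell]$, $S\in\mathcal{S}_i$, the set $G$ contains $i$ and has at most $k-1$ members, and $\eta=2^{-k}/(3\sqrt{k})$. We evaluate $H_r(G)$ using the images nearest to $i$. Let $(r,S_i',G_i)$ be a maximizer. It has two properties.

First, $r$ is comparable to $\rho_i$. The bracket never exceeds $2\cdot4^k$. It exceeds $\frac34 4^k$ for the choice $r=2\rho_i$, $\rho(S)=\rho_i$, $G=\{i\}$. Hence $r\le2(8/3)^{4/11}\rho_i\le3\rho_i$. The bracket is positive at the maximum, which forces $\rho(S_i')\le2r$. Therefore
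\beq
\rho_i/2\le r\le3\rho_i,\qquad \rho(S_i')\le6\rho_i,\qquad 0\le Y_i\le C\rho_i^{5/4-D}.
\eeq

Second, no member of $G_i$ is in contact with a particle outside $G_i$. Comparison with $G=\{i\}$ shows that the sum in (\ref{Ydef}) is at most $4^{|G_i|}$, so all members lie within $2^{|G_i|}\eta r$ of $y_i$. For large $r_0$, an outside particle $j$ in contact with a member would lie within $\frac32 2^{|G_i|}\eta r\le\rho_i/\sqrt{k}$ of $y_i$. By (\ref{ball}), the set $G_i\cup\{j\}$ would have at most $k-1$ members and so would be admissible. Adding $j$ would raise the bracket by at least $3\cdot4^{|G_i|}-\frac94 4^{|G_i|}-1>0$, which contradicts maximality.

Let $\delta_i^Y$ be the change of the expression in (\ref{Ydef}) with $(r,S_i',G_i)$ held fixed. Then $|\delta_i^Y|\le C\rho_i^{5/4-D}$. By the second property, (\ref{resolvent}) applies. The last term of the bracket thus has drift at least $cr^{-1/4}\chi_{G_i}-r^{-2}$, and $\chi_{G_i}\ge\chi_i$.

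The two quadratic terms are translation invariant, with gradients $O(1/r)$ and second derivatives $O(1/r^2)$. By (\ref{taylor}), their drift is at least $-Cr^{-2}-Cr^{-1}(\chi_{G_i}+\sum_{j\in S_i'}\chi_j)$. For large $r_0$, the term $r^{-1}\chi_{G_i}$ is absorbed by $r^{-1/4}\chi_{G_i}$. Multiplying by $r^{5/4-D}$, we obtain
\beq
\label{Y}
\sum W\delta_i^Y\ge c\rho_i^{1-D}\chi_i-C\rho_i^{-D-3/4}-C\rho_i^{1/4-D}\sum_{j\in S_i'}\chi_j .
\eeq

\medskip
{\em A potential that completes the environment---} Let $Z_Q=\zeta^{-t_Q}$ for a seed, and $Z_Q=0$ otherwise. If $0<t_Q<\infty$, designate one move that lowers $t_Q$ by 1, and set $\delta_Q=(\zeta-1)Z_Q$ for that move. In all cases, set $\delta_Q=-Z_Q$ for every other move that alters the contents of $Q$, and $\delta_Q=0$ for the remaining moves. The change of $Z_Q$ is always at least $\delta_Q$.

The designated move has rate at least $\kappa$, and the total rate of moves that alter $Q$ is at most $Cw^d$. For large $\zeta$ we therefore have $\sum W\delta_Q\ge Z_Q-C_*{\bf 1}_{t_Q=0}$. Finite values of $t_Q$ are bounded in terms of $w$, and exactly $n_\xi$ cubes have $t_Q=0$. Hence
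\beq
\label{Z}
\sum_Q\sum W\delta_Q\ge c_Z\Ns-C_*n_\xi ,
\eeq
with $c_Z>0$ depending on $w$ and $\zeta$.

\medskip
{\em Adding the potentials---} For a separated particle let $F_i=X_i+A_1Y_i$. For any other particle let $F_i=g(r_0)$ if $D=2$, and $F_i=0$ if $D>2$. Our Lyapunov function is
\beq
F=\sum_iF_i+A_2\sum_QZ_Q\ge0 .
\eeq
When a move carries $\rho_i$ across $r_0$, the value of $F_i$ changes by at most $C_*$. Each move therefore changes $F$ by at least
\beq
\delta\equiv\sum_{i\ {\rm separated}}(\delta_i^X+A_1\delta_i^Y)+A_2\sum_Q\delta_Q-C_*n_\times ,
\eeq
where $n_\times$ is the number of particles for which the move carries $\rho_i$ across $r_0$. Such a particle lies within $Cr_0$ of the moving particle, and is the center of a seed by (\ref{slide}) with $j=i$. So $n_\times\le C_*$ and $\sum Wn_\times\le C_*\Ns$. The constant multiplying $n_\times$ in $\delta$ need not depend on $A_2$.

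We now collect the losses in (\ref{X}) and (\ref{Y}) that are caused by a given particle $j$ in contact. Every $i$ that suffers such a loss has $\rho_i\ge\rho_j/6$ and $|y_i-y_j|\le12\rho_i$. There are two cases.

If $j$ is separated, then $k\ge3$, and by (\ref{pack}) the losses total at most $C(1+A_1\rho_j^{-3/4})\rho_j^{1-D}$. Particle $j$ itself gains $cA_1\rho_j^{1-D}$ in (\ref{Y}). Choosing $A_1$ large, and then $r_0$ large, makes the gain exceed the losses.

If $j$ is not separated, then (\ref{slide}) gives a seed centered within $C\rho_i$ of each such $i$. We charge the loss of $i$, which is at most $CA_1\rho_i^{1-D}$, to that seed. By (\ref{pack}), each seed is charged at most $CA_1$ in total.

For large $r_0$, the remaining error terms in (\ref{X}) and (\ref{Y}) are absorbed by $\gamma(\rho_i)\ge\rho_i^{-D-1/2}$ when $\rho_i\le\ell/2$. When $\rho_i>\ell/2$ they are at most $C_*\ell^{-D-3/4}$ per particle. Define
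\beq
\Gamma=\sum_{i:\ r_0\le\rho_i\le\ell/2}\gamma(\rho_i).
\eeq
Taking $A_2$ large, so that (\ref{Z}) outweighs all charges to seeds, we find for some $c_1\in(0,1]$ that
\beq
\label{drift}
\sum W\delta\ge3(c_1\Gamma+\Ns)-C_*n_\xi-C_*\frac{n\ell^{-D}}{\ln\ell}.
\eeq

\medskip
{\em Counting mobile particles---} Let $\nm$ be the number of particles with a vacant nearest-neighbor site. We claim that
\beq
\label{mob}
\nm\le\ell^D\Gamma+\Ns+C\big(L^d/\ell^d+n/w^d\big).
\eeq
Particles with $r_0\le\rho_i\le\ell/2$ are counted by the first term, and those with $\rho_i>\ell/2$ by $CL^d/\ell^d$. A particle with $\rho_i<r_0$ is the center of a seed unless its cube has fewer than $h$ vacancies.

If a particle of this last kind has a vacant neighbor, the cube of side $w-2$ centered on that vacancy also has fewer than $h$ vacancies. Call such a vacancy {\em lonely}. The cube of each lonely vacancy contains at least $(w-2)^d-h$ particles. Each particle lies in at most $2^dh$ of these cubes, because the centers that lie in any one orthant around it all belong to each other's cubes. So there are at most $Cn/w^d$ lonely vacancies. Each has $2d$ neighbors, and (\ref{mob}) follows.

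\medskip
{\em Controlling fluctuations---} Let $p=D-1$ if $k=2$, and $p=D-5/4$ if $k\ge3$. A move of particle $j$ affects $\delta_i^X$ or $\delta_i^Y$ only if $j\in S_i\cup S_i'\cup G_i$. By (\ref{pack}), the sum of these increments over $i$ is bounded by $C_*\rho_i^{-p}$ for the affected $i$ with the smallest $\rho_i$. Each $i$ is affected by at most $3k$ particles, and each move alters a bounded number of cubes. Hence $|\delta|\le C_*$ and
\beq
\label{var}
\sum W\delta^2\le C_*\Big(\sum_{i\ {\rm separated}}\rho_i^{-2p}+\Ns\Big)
\le C_*\Lambda\Big(\Gamma+\Ns+\frac{n\ell^{-D}}{\ln\ell}\Big).
\eeq
The last step uses $\rho^{-2}\le\gamma(\rho)\ln\ell$ when $D=2$, and $2p\ge D+1$ when $D>2$. We set $s=s_0/\Lambda$, with $s_0$ so small that $s|\delta|\le1$ and $s\sum W\delta^2\le c_1\Gamma+\Ns+n\ell^{-D}/\ln\ell$.

To remove the boundary term at time $T$ we weight $F$ by $\psi(t)=\theta^D$, where $\theta=1-t/T$. For $0<x\le1$,
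\beq
\theta^{D-1}x^{2-D}\le\theta^Dx^{1/2-D}+1 ,
\eeq
as is seen by treating $\theta\ge x^{3/2}$ and $\theta<x^{3/2}$ separately. We apply this with $x=\rho_i/\ell$, using $F_i\le C_*\Lambda\rho_i^{2-D}$ and $T\ge K_2\Lambda\ell^2$. For a separated particle it gives
\beq
|\psi'|F_i\le\frac{C_*}{K_2}\big[\psi\,\gamma(\rho_i)\,{\bf 1}_{\rho_i\le\ell/2}+\ell^{-D}\big].
\eeq
For any other particle, $|\psi'|F_i\le C\ell^{-D}/K_2$. For the cubes we use $A_2|\psi'|\le\psi+(DA_2/T)^D$ and $\sum_QZ_Q\le\Ns\le w^dn$. For large $K_2$, these bounds give
\beq
\label{time}
|\psi'|F\le\psi\,(c_1\Gamma+\Ns)+C_*n\ell^{-D}/K_2 .
\eeq

Let $a_1=(a/2)^{D+1}$. We combine (\ref{drift}), (\ref{mob}), (\ref{var}) and (\ref{time}), noting that $L^d/\ell^d=n/K_1^d$ and $\ell\ge K_1$. If $w$, then $K_1$, and then $K_2$ are large enough, we obtain
\beq
\label{master}
\psi\sum W(\delta-s\delta^2)-|\psi'|F\ \ge\ \mathcal{R}\equiv c_1\ell^{-D}\big(\psi\,\nm-a_1n/2\big)-C_*n_\xi .
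\eeq
Because $\e^{-x}-1\le-x+x^2$ for $|x|\le1$, this implies $(\partial_t+\gen+s\mathcal{R})\,\e^{-s\psi F}\le0$. Thus $\exp(-s\psi F+s\int_0^t\mathcal{R}\,\d t')$ is a supermartingale. Since $F\ge0$ and $\psi(T)=0$,
\beq
\label{super}
\Big\langle\exp\Big(s\int_0^T\mathcal{R}\,\d t\Big)\Big\rangle\le1 .
\eeq

On a mobile trajectory the interval $[0,(1-a/2)T]$ contributes at least $anT/2$ to $\int\nm\,\d t$, and on this interval $\psi\ge(a/2)^D$. So $\int_0^T\psi\,\nm\,\d t\ge a_1nT$. If also $C_*\tau_\xi<c_1a_1nT\ell^{-D}/4$, then $\int_0^T\mathcal{R}\,\d t\ge c_1a_1nT\ell^{-D}/4$. By (\ref{super}) and Markov's inequality, this event has probability at most $\exp(-sc_1a_1nT\ell^{-D}/4)$.

Finally, $nT\ell^{-D}=K_1^{-D}\N$, and $\Lambda$ is at most a constant times $\lambda$. A union bound over the finitely many $\xi$ completes the proof of Result 1.

\section{Learning rates from the path weight}
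\label{learn}

In this section we prove Result 2 and Eq.~(\ref{pred}). Rates in $\W_k$ are bounded above and below, so Result 1 applies. Except with probability $C\e^{-u}$, a mobile trajectory has $\tau_\xi\ge c\N$ for all $|\xi|\le k$.

A move that is allowed in an environment remains allowed when neighbors are removed. Equations~(\ref{mobius}) and (\ref{class}) therefore show that, for any $W$ of the $k$-body form,
\beq
\label{extend}
\varepsilon(W)\le C\max_{m,\ |\xi|\le k}|z_{m\xi}|,\qquad z_{m\xi}\equiv\ln\frac{W_m(\xi)}{W_m^\star(\xi)} .
\eeq

Fix $m$ and $\xi$, and drop these indices. The process $\exp[\vartheta K-(\e^\vartheta-1)W^\star\tau]$ is a martingale of mean 1. Using $\e^\vartheta-1-\vartheta\le\vartheta^2$ for $|\vartheta|\le1$, we find for each fixed $\vartheta\in(0,1]$ that
\beq
\label{dev}
|K-W^\star\tau|\le\vartheta W^\star\tau+u/\vartheta ,
\eeq
except with probability $2\e^{-u}$. Taking $\vartheta=\sqrt{u/\N}$ gives $|K/\tau-W^\star|\le C\sqrt{u/\N}$ whenever $\tau\ge c\N$. With (\ref{extend}), this proves (\ref{count}).

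Next let $u'=u+\ln\ln(nT)$. Apply (\ref{dev}), with $u'$ in place of $u$, to each $\vartheta=2^{-j}$ with $0\le j\le\log_2(nT)$. Since $\tau\le nT$, optimizing over $j$ gives $|K-W^\star\tau|\le C(\sqrt{u'\tau}+u')$ for all $m$ and $\xi$, except with probability $C\e^{-u}$. For $W\in\W_k$ the $z_{m\xi}$ are bounded, and so
\beq
\label{basic}
U_\omega(W)-U_\omega(W^\star)=\sum_{m,\xi}\big[(K-W^\star\tau)z-W^\star\tau(\e^z-1-z)\big]\le Cu'-c\sum_{m,\xi}\tau z^2 .
\eeq
If the left side is at least $-\Delta$, then $z_{m\xi}^2\le C(\Delta+u')/\N$ for $|\xi|\le k$. With (\ref{extend}), this proves (\ref{mle}).

The class can be chosen from the data by a rule of Lepski's type~\cite{lepski}. Take a nested sequence of classes of the form (\ref{class}), each with $2R+1\le L$. Let $U_j$ be the largest log-likelihood in class $j$, and let $j^\star$ be the first class that contains $W^\star$. By (\ref{basic}) and a union bound there are constants $C_j$, determined by $j$ and class $j$ alone, such that $U_j\le U_\omega(W^\star)+C_ju'$ for all $j\ge j^\star$, except with probability $\e^{-u}$. Select the first $\hat\jmath$ for which $U_{\hat\jmath}\ge U_j-C_ju'$ for all $j>\hat\jmath$. Then $\hat\jmath\le j^\star$ and $U_{\hat\jmath}\ge U_\omega(W^\star)-C_{j^\star}u'$. So (\ref{mle}) holds for the selected maximizer, with the constants of class $j^\star$ and $\Delta=C_{j^\star}u'$.

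For the forward-propagated trajectories, the relative entropy is
\beq
\label{kl}
{\rm KL}(P'_\star\|P'_W)=\sum_{m,\xi}\langle\tau'_\xi\rangle_\star\,W_m^\star(\xi)\,(\e^{z_{m\xi}}-1-z_{m\xi})\le Cn'T'\varepsilon^2 ,
\eeq
because $\sum_\xi\tau'_\xi=n'T'$ and $\varepsilon\le C$ for both kinds of estimator. Pinsker's inequality gives (\ref{pred}).

\section{Dynamics that a dilute trajectory cannot tell apart}
\label{lower}

In this section we prove Result 3 by Le Cam's two-point method~\cite{tsybakov}. Let $W^0$ have all $J=0$. Its rates are symmetric, so the uniform distribution is stationary. Under this distribution, $j$ given sites next to or near a given particle are all occupied with probability at most $\phi^j$. The mean immobile fraction is thus at most $\phi^{2d}\le1/16$, and by Markov's inequality the trajectory is mobile with probability at least $7/8$.

Let $W^1$ have nonzero coefficients only for $|S|=k-1$, each of size at most $\varepsilon_0\le B$. The two dynamics differ only for particles with at least $k-1$ others in their environment. The identity in (\ref{kl}) then shows that the distributions of the training trajectory obey
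\beq
\label{two}
{\rm KL}(P^0\|P^1)\le C\varepsilon_0^2\,nT\phi^{k-1}=C\varepsilon_0^2\N .
\eeq

For (i), give one such coefficient the value $\varepsilon_0=c\min(1,\N^{-1/2})$. We choose it to belong to a hop $m$ whose target site is not in $S$, which is possible because $k<h$. For small $c$, the total variation distance between $P^0$ and $P^1$ is at most $1/8$. Any estimate has error at least $\varepsilon_0/2$ with respect to one of the two dynamics. The probabilities of ``mobile, with error at least $\varepsilon_0/2$'' under $P^0$ and $P^1$ therefore sum to at least $7/8-1/8$. One of them is at least $3/8$.

For (ii), use the same pair, and let $\xi$ be the $k$-particle environment of the modified coefficient. In the target system, let $E$ be the event that $\tau'_\xi\ge c\N'$ and $K'_{m\xi}/\tau'_\xi\le1+\varepsilon_0/2$. The rate in question is 1 under $W^0$ and $\e^{\varepsilon_0}$ under $W^1$. By Result 1 and (\ref{dev}), the probability of $E$ is at least $7/8-C\e^{-c\N'/\lambda'}-2\e^{-c\varepsilon_0^2\N'}$ under $W^0$, and at most $2\e^{-c\varepsilon_0^2\N'}$ under $W^1$. These differ by more than $1/2$ when $\N'\ge C\max(\lambda',\N)$. No predicted probability is within $1/4$ of both, and the argument used for (i) applies.

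For (iii), call a set of $k$ consecutive sites along a lattice axis a {\em rod}. Let $W^1$ reduce each hop rate of a particle by a factor $\e^{-\beta}$ for every fully occupied rod that contains it. This dynamics lies in $\W_k$ if $R\ge k-1$ and $B\ge\beta$. By (\ref{two}), its trajectory distribution is within $1/8$ of $P^0$ in total variation when $\N\le c$. The two error probabilities of any test then sum to at least $7/8$.

It remains to show that $W^1$ has a phase transition. It obeys detailed balance with respect to the weight $\exp(\beta\times\text{number of full rods})$. Each site lies in $dk$ rods. At a suitable chemical potential, the corresponding Hamiltonian is therefore
\beq
\beta\sum_{\rm rods}\Big(\frac1k\sum_{x\in{\rm rod}}n_x-\prod_{x\in{\rm rod}}n_x\Big),
\eeq
where $n_x\in\{0,1\}$ is the occupancy of site $x$. Each summand vanishes for an empty or full rod, and is at least $1/k$ otherwise. The only ground states are thus the empty and the full lattice, and an interface costs energy proportional to its size, which is the Peierls condition.

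The Pirogov--Sinai theorem~\cite{pirogov,friedli} applies to a finite-range model in $d\ge2$ with two constant ground states that satisfy this condition and are split by the chemical potential. It states that, for all large $\beta$, there is a chemical potential at which two translation-invariant Gibbs states coexist, each a small perturbation of one ground state. Here their densities are close to 0 and 1, so density $1/2$ lies in the coexistence region. The steady state of $W^0$ is uniform at every density, and this completes the proof.

\end{document}
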